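\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Sign-changing permutations and rectifiability]
{Sign-changing permutations and rectifiability:\\
a short proof of a theorem\\ of Chunaev, Mateu and Tolsa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chunaev, Mateu and Tolsa proved that for $-2<t<-\sqrt2$ the $L^2$-boundedness
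of the singular integral with kernel $(\Re z)^3/|z|^4+t\Re z/|z|^2$ forces
rectifiability, although the permutations of this kernel change sign. We give a
short proof. One polynomial identity in the slopes of a triangle shows that
these permutations dominate a multiple of the squared Menger curvature once the
permutations of a second kernel are subtracted, and the subtracted term
integrates to a square up to a harmless error. No case analysis and no $T1$
theorem are needed. The same device removes the corona decomposition from their
theorem on kernels of higher order.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the terminology. Measures are positive Radon measures on $\C$, and
$B(z,r)$ is an open disc. A set is \textit{rectifiable} if countably many
(rotated) Lipschitz graphs cover $\Hh$-almost all of it. A measure $\mu$ has
\textit{linear growth} with constant $M$ if $\mu(B(z,r))\le Mr$ for all
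$z\in\C$ and $r>0$. It is \textit{AD-regular} if it has linear growth and
$\mu(B(z,r))\ge r/C$ for $z\in\spt\mu$ and $0<r<\diam(\spt\mu)$. If, in
addition, $\spt\mu$ lies on an AD-regular curve, then $\mu$ is
\textit{uniformly rectifiable}.

By a \textit{kernel} we mean a real odd function $K$ on $\C\setminus\{0\}$ that
is smooth and homogeneous of degree $-1$. Put
$$
T_{K,\varepsilon}f(z):=\int_{|z-\zeta|\ge\varepsilon}K(z-\zeta)f(\zeta)\,d\mu(\zeta),
\qquad\varepsilon>0.
$$
The operator $T_K$ is called \textit{$L^2(\mu)$-bounded} when the norms of
$T_{K,\varepsilon}$ on $L^2(\mu)$ have a bound independent of $\varepsilon$. By
David's theorem \cite{David}, this holds for every kernel if $\mu$ is uniformly
rectifiable.

Converse statements rest on the \textit{Menger curvature} $c(z_1,z_2,z_3)$ of
three distinct points. This is the reciprocal of their circumradius, and is zero
for collinear points. Following Melnikov \cite{M}, let $c^2(\mu)$ be the
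integral of $c^2$ with respect to $\mu\times\mu\times\mu$. We use the theorems
of Mattila, Melnikov and Verdera and of David and L\'eger in their geometric
form.

\begin{theoremA}[\cite{MMV}]\label{thA}
An AD-regular measure $\mu$ such that $c^2(\mu\lfloor B)\le C\diam B$ for all
discs $B$ is uniformly rectifiable.
\end{theoremA}

\begin{theoremA}[{\cite[Theorem 0.1]{L}}]\label{thB}
A Borel set $E\subset\C$ with $\Hh(E)<\infty$ and $c^2(\Hh\lfloor E)<\infty$ is
rectifiable.
\end{theoremA}

Curvature is linked to a kernel $K$ through the \textit{permutations}
\begin{align*}
p_K(z_1,z_2,z_3):={}&K(z_1-z_2)K(z_1-z_3)+K(z_2-z_1)K(z_2-z_3)\\
&+K(z_3-z_1)K(z_3-z_2).
\end{align*}
We write $p_{K,\varepsilon}(\mu)$ and $c^2_\varepsilon(\mu)$ for the integrals
of $p_K$ and $c^2$ over the triples whose mutual distances are all at least
$\varepsilon$. Melnikov and Verdera \cite{MV} observed that
$p_{K,\varepsilon}(\mu)$ is essentially $3\|T_{K,\varepsilon}1\|^2_{L^2(\mu)}$.
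The curvature method exploits this when $p_K\ge0$. Chousionis, Mateu, Prat and
Tolsa applied it to the kernels
$$
\kappa_n(z):=\frac{(\Re z)^{2n-1}}{|z|^{2n}},\qquad n\ge1.
$$

\begin{theoremA}[{\cite[Theorems 1.2 and 1.3]{CMPT}}]\label{thC}
Let $n\ge1$.

{\rm(i)} A Borel set $E$ with $\Hh(E)<\infty$ and
$\sup_\varepsilon p_{\kappa_n,\varepsilon}(\Hh\lfloor E)<\infty$ is rectifiable.

{\rm(ii)} If $\mu$ is AD-regular and $T_{\kappa_n}$ is $L^2(\mu)$-bounded, then
$\mu$ is uniformly rectifiable.
\end{theoremA}

Chunaev \cite{Ch} then studied the combinations
$$
K_t:=\kappa_N+t\kappa_n\quad(N>n),\qquad\text{in particular}\qquad
k_t:=\kappa_2+t\kappa_1,
$$
and found that $p_{k_t}$ changes sign exactly when $-2<t<0$. For $t=-1$ and
$t=-3/4$, boundedness of $T_{k_t}$ does not imply rectifiability, by the examples
of Huovinen \cite{H} and of Jaye and Nazarov \cite{JN}. Chunaev, Mateu and Tolsa
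showed that it does for $-2<t<-\sqrt2$ in \cite{ChMT}, and later, by a much
longer argument, for small negative $t$ in \cite{ChMT2}.

The proof in \cite{ChMT} starts from an expansion of $p_{\kappa_m}$ taken from
\cite{CMPT}. It establishes $p_{\kappa_2}\le2p_{\kappa_1}$ by analysing, in
three cases, a polynomial of degree ten in four variables. This inequality is
turned into a comparison of $L^2$-norms, and the triangle inequality and the
non-homogeneous $T1$ theorem then give the boundedness of the Cauchy transform.
The results of \cite{MMV,L} finish the proof.

In this note the expansion and the case analysis are replaced by an exact
formula for $p_{\kappa_2}/p_{\kappa_1}$, which comes from multiplying a cubic by
a linear factor. From it we obtain a pointwise bound
\begin{equation}\label{idea}
p_{k_t}\ge p_L+\delta c^2,\qquad\delta>0,
\end{equation}
with an auxiliary kernel $L$. The sign of $p_L$ is irrelevant, since its integral
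is essentially a squared norm. So the ordinary curvature method applies after
all, and one integration leads to Theorems~\ref{thA} and~\ref{thB}.

\section{Main results}

The first two statements are the main result of \cite{ChMT} (Theorems 1 and 2
there, stated for $-2<t<-\sqrt2$).

\begin{theorem}\label{th1}
Let $t<-\sqrt2$. An AD-regular measure $\mu$ on $\C$ is uniformly rectifiable if
and only if $T_{k_t}$ is $L^2(\mu)$-bounded.
\end{theorem}

\begin{theorem}\label{th2}
Let $t<-\sqrt2$, and let $E\subset\C$ be a Borel set with $0<\Hh(E)<\infty$. If
$T_{k_t}$ is $L^2(\Hh\lfloor E)$-bounded, then $E$ is rectifiable.
\end{theorem}

Section~\ref{s3} contains the whole proof. Apart from the upper density bound
for $\Hh$, it quotes only Theorems~\ref{thA} and~\ref{thB} and David's theorem,
on which the proof in \cite{ChMT} also depends.

The remaining theorem of \cite{ChMT} concerns the kernels $K_t$. We prove it in
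Section~\ref{s4} for a larger set of parameters. Put
$$
q:=N/n,\qquad t_-:=-\tfrac12\max\{3,q+1\},\qquad t_+:=\tfrac12|q-2|.
$$

\begin{theorem}\label{th3}
Let $t=0$ or $t\notin[t_-,t_+]$. An AD-regular measure $\mu$ on $\C$ is
uniformly rectifiable if and only if $T_{K_t}$ is $L^2(\mu)$-bounded.
\end{theorem}

\begin{remark}
In \cite[Theorem 3]{ChMT} the parameter satisfies
$$
t=0,\qquad\text{or}\qquad t\le-\tfrac12\bigl(\sigma+\sqrt{\sigma^2-4q}\,\bigr),
\qquad\text{or}\qquad t\ge\rho.
$$
Here $\rho=2-q$ and $\sigma=3$ if $q\le2$, while $\rho=(q-2)\sqrt{N-2n}$ and
$\sigma=3+\rho$ if $q>2$. Since $\rho\ge2t_+$, $\sigma\ge-2t_-$ and
$\sigma^2>4q$, Theorem~\ref{th3} covers all these values. This includes the
endpoints, for which a corona decomposition is built in \cite{ChMT}.
\end{remark}

Section~\ref{s5} records two by-products: the case $t=-\sqrt2$, and a proof of
the inequality conjectured in \cite[Remark 4]{ChMT}.

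Below, $C$ denotes constants that never depend on $\varepsilon$. Pointwise
statements refer to all triples of distinct points. By continuity, it suffices
to check them on triples that span no vertical line, and we always do so.

\section{The proof of Theorems~\ref{th1} and~\ref{th2}}\label{s3}

Write the sides of the triangle $(z_1,z_2,z_3)$ as
$$
\xi_1=z_2-z_3,\quad \xi_2=z_3-z_1,\quad \xi_3=z_1-z_2,\qquad
\xi_j=x_j(1+is_j),
$$
so that $s_1,s_2,s_3$ are their slopes. Put $w(s):=1+s^2$, $w_j:=w(s_j)$ and
$$
P:=s_1^2+s_2^2+s_3^2,\qquad S:=s_1s_2+s_2s_3+s_3s_1,\qquad W:=w_1w_2w_3.
$$

\begin{lemma}\label{l1}
We have $p_{\kappa_1}=\frac14c^2$ and
\begin{equation}\label{ratio}
p_{\kappa_2}=\frac{2+P+S}{W}\,p_{\kappa_1}\le2p_{\kappa_1}.
\end{equation}
\end{lemma}

\begin{proof}
For a function $h$ of one real variable $s$, let
$$
D(h):=-\frac{x_1h(s_1)+x_2h(s_2)+x_3h(s_3)}{x_1x_2x_3}.
$$
As $\xi_1+\xi_2+\xi_3=0$, the functional $D$ vanishes on affine functions. Since
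$K$ is odd, $p_K=-\sum_{j<k}K(\xi_j)K(\xi_k)$. Also
$\kappa_m(\xi_j)=1/(x_jw_j^m)$, whence
\begin{equation}\label{pD}
p_{\kappa_m}=D(w^m)/W^m.
\end{equation}
Substituting $x_3=-x_1-x_2$ and $x_3s_3=-x_1s_1-x_2s_2$ gives
$D(w)=D(s^2)=(s_1-s_2)^2/x_3^2$. The triangle has area
$\frac12|x_1x_2(s_1-s_2)|$ and $c=4\,\text{area}/|\xi_1\xi_2\xi_3|$, so
$p_{\kappa_1}=\frac14c^2$.

Next, $D$ vanishes on the polynomial
$$
(s-s_1)(s-s_2)(s-s_3)(s+s_1+s_2+s_3)=s^4-(P+S)s^2+(\text{affine terms}),
$$
because each $s_j$ is a root. Therefore
\begin{equation}\label{quartic}
D(s^4)=(P+S)D(s^2),
\end{equation}
and so $D(w^2)=(2+P+S)D(w)$. By \eqref{pD}, this is the equality in
\eqref{ratio}. The inequality holds because $S\le P$ and $1+P\le W$.
\end{proof}

\begin{lemma}\label{l2}
Let $t=-\lambda\sqrt2$ with $\lambda>1$, and let
$L:=\sqrt\lambda\,k_{-\sqrt2}$. Then
$$
p_{k_t}-p_L\ge\tfrac12(\lambda-1)^2c^2.
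$$
\end{lemma}

\begin{proof}
The expression $p_K$ is quadratic in $K$, so
$p_{k_t}=p_{\kappa_2}+t\varphi+t^2p_{\kappa_1}$ with $\varphi$ independent of
$t$. In particular $p_L=\lambda p_{\kappa_2}+t\varphi+2\lambda p_{\kappa_1}$.
The mixed terms cancel, and Lemma~\ref{l1} gives
\[
p_{k_t}-p_L=(\lambda-1)(2\lambda p_{\kappa_1}-p_{\kappa_2})
\ge2(\lambda-1)^2p_{\kappa_1}=\tfrac12(\lambda-1)^2c^2.\qedhere
\]
\end{proof}

The next lemma is the identity of Melnikov and Verdera \cite{MV}. We recall the
standard proof to make clear that the sign of $p_K$ plays no role in it.

\begin{lemma}\label{l3}
Let $K$ be a kernel with $|K(z)|\le A/|z|$, and let $\nu$ be a finite measure of
linear growth with constant $M$. Then, with $T_{K,\varepsilon}$ taken with
respect to $\nu$,
$$
\bigl|p_{K,\varepsilon}(\nu)-3\|T_{K,\varepsilon}1\|^2_{L^2(\nu)}\bigr|
\le12A^2M^2\nu(\C).
$$
In particular, $p_{K,\varepsilon}(\nu)\ge-12A^2M^2\nu(\C)$.
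\end{lemma}

\begin{proof}
The squared norm is the integral of $K(z_1-z_2)K(z_1-z_3)$ over the set where
$|z_1-z_2|\ge\varepsilon$ and $|z_1-z_3|\ge\varepsilon$. By symmetry, the part
with $|z_2-z_3|\ge\varepsilon$ contributes $\frac13p_{K,\varepsilon}(\nu)$. On
the rest, $z_3\in B(z_2,\varepsilon)$ and $|z_1-z_2|\le2|z_1-z_3|$, so its
contribution has modulus at most
$$
2A^2M\varepsilon\iint_{|z_1-z_2|\ge\varepsilon}
\frac{d\nu(z_2)\,d\nu(z_1)}{|z_1-z_2|^2}
\le2A^2M\varepsilon\,\nu(\C)\int_\varepsilon^\infty\frac{2Mr}{r^3}\,dr
=4A^2M^2\nu(\C).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
Suppose that $T_{k_t}$ is $L^2(\mu)$-bounded. Let $F$ be a Borel set such that
$\nu:=\mu\lfloor F$ is finite and has linear growth with constant $M$. Integrate
Lemma~\ref{l2} and apply Lemma~\ref{l3} to $k_t$ and to $L$:
\begin{equation}\label{integrate}
\tfrac12(\lambda-1)^2c^2_\varepsilon(\nu)
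\le p_{k_t,\varepsilon}(\nu)-p_{L,\varepsilon}(\nu)
\le3\|T_{k_t,\varepsilon}\chi_F\|^2_{L^2(\mu)}+CM^2\mu(F).
\end{equation}
Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{curv}
c^2(\mu\lfloor F)\le C(1+M^2)\,\mu(F),
\end{equation}
where $C$ depends only on $t$ and on the bound for $T_{k_t}$.

If $\mu$ is AD-regular, then \eqref{curv} for discs $F$ is the hypothesis of
Theorem~\ref{thA}. Hence $\mu$ is uniformly rectifiable. The converse is David's
theorem, and Theorem~\ref{th1} is proved.

Now let $\mu=\Hh\lfloor E$. This measure is finite and has finite upper density
almost everywhere \cite[Theorem 6.2]{Mattila}. So the Borel sets
$$
E_j:=\{z\in E:\ \mu(B(z,r))\le jr\text{ for all }r>0\},\qquad j=1,2,\dots,
$$
cover almost all of $E$. Each $\mu\lfloor E_j$ has linear growth with constant
$2j$. By \eqref{curv} and Theorem~\ref{thB}, each $E_j$ is rectifiable, and hence
so is $E$.
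\end{proof}

\begin{remark}
The inequality $p_{\kappa_2}\le2p_{\kappa_1}$ is due to Chunaev, Mateu and Tolsa
\cite[Lemma 2]{ChMT}, and Lemma~\ref{l2} is a pointwise counterpart of their
perturbation argument with $L^2$-norms. The identity $p_{\kappa_1}=\frac14c^2$
is a known variant of Melnikov's formula \cite{M}. Slopes are the usual
variables for symmetrizing Calder\'on commutators; see \cite{MV} and, for
commutators of higher order, \cite[Section 3]{HMP}. Up to a factor, $D$ is the
second divided difference at $s_1,s_2,s_3$, and \eqref{quartic} is its classical
value on $s^4$. We have not found the equality in \eqref{ratio}, or a bound of the
form \eqref{idea} for these kernels, in the literature.
\end{remark}

\section{The proof of Theorem~\ref{th3}}\label{s4}

We keep the notation of Section~\ref{s3}. Two of the $x_j$ have the same sign,
say $x_1$ and $x_2$. With $\theta:=x_1/(x_1+x_2)\in(0,1)$ we have
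\begin{equation}\label{jensen}
s_3=\theta s_1+(1-\theta)s_2,\qquad
D(h)=\frac{\theta h(s_1)+(1-\theta)h(s_2)-h(s_3)}{x_1x_2}.
\end{equation}
Thus \textit{$D$ is non-negative on convex functions}. By \eqref{pD}, this
recovers the inequality $p_{\kappa_n}\ge0$ of \cite{CMPT}.

Define $\varphi$ by $p_{K_t}=p_{\kappa_N}+t\varphi+t^2p_{\kappa_n}$. Formula
\eqref{mixed} below is \cite[Lemma 2]{Ch} in our notation. The resulting bounds
should be compared with the proofs of \cite[Lemmas 5 and 6]{Ch}.

\begin{lemma}\label{l4}
We have $-2t_+\,p_{\kappa_n}\le\varphi\le-2t_-\,p_{\kappa_n}$.
\end{lemma}

\begin{proof}
Let $m:=2n-N$ and $\tau:=\sum_jw_j^{n-N}\in(0,3]$. Put $a_j:=\kappa_n(\xi_j)$, so
that $\kappa_N(\xi_j)=a_jw_j^{n-N}$. If $\{j,k,l\}=\{1,2,3\}$, then
$a_ja_k=x_lw_l^n/(x_1x_2x_3W^n)$. Hence
\begin{equation}\label{mixed}
\varphi=-\sum_{j<k}a_ja_k\bigl(\tau-w_l^{n-N}\bigr)
=\tau\,p_{\kappa_n}-D(w^m)/W^n.
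\end{equation}
For every integer $d$,
$$
(w^d)''=2d\,g_d,\qquad\text{where}\qquad g_d:=w^{d-2}\bigl(1+(2d-1)s^2\bigr).
$$
Clearly $1=g_1\le g_2\le\dots$. For $d<0$ we have $|g_d|\le1$, since Bernoulli's
inequality gives
$$
w^{2+|d|}\ge\bigl(1+(1+\tfrac12|d|)s^2\bigr)^2\ge\max\{1,(4+2|d|)s^2\}.
$$
As $m<n$, it follows that both functions $\frac{|m|}{n}w^n\pm w^m$ are convex.
Therefore
$$
|D(w^m)|/W^n\le|q-2|\,p_{\kappa_n}.
$$
If $q\le2$, then $w^m$ is itself convex and $D(w^m)\ge0$. Inserting these bounds
in \eqref{mixed} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By David's theorem we need only prove the ``if'' part, and the case $t=0$ is
Theorem~\ref{thC}(ii). Otherwise let $u$ be the endpoint of $[t_-,t_+]$ nearest
to $t$. By Lemma~\ref{l4},
$$
p_{K_t}-p_{K_u}=(t-u)\bigl(\varphi+(t+u)p_{\kappa_n}\bigr)\ge(t-u)^2p_{\kappa_n}.
$$
Integrating as in \eqref{integrate}, we get
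$p_{\kappa_n,\varepsilon}(\mu\lfloor Q)\le C\mu(Q)$ for all squares $Q$. By
Lemma~\ref{l3},
$$
\|T_{\kappa_n,\varepsilon}\chi_Q\|^2_{L^2(\mu\lfloor Q)}\le C\mu(Q)
\qquad\text{for all }Q\text{ and }\varepsilon.
$$
For an odd Calder\'on--Zygmund kernel and a measure of linear growth, this
testing condition implies $L^2(\mu)$-boundedness, by the $T1$ theorem
\cite[Chapter 9]{Tolsa}. So Theorem~\ref{thC}(ii) applies.
\end{proof}

\section{Additional remarks}\label{s5}

Nothing in this section is needed for the proofs above. First, another choice of
$L$ in \eqref{idea} reaches the value $t=-\sqrt2=-1.414\ldots$, which is not
covered by \cite{ChMT,ChMT2}.

\begin{proposition}
Theorems~\ref{th1} and~\ref{th2} hold for all $t<-1.41$.
\end{proposition}

\begin{proof}
For $(n,N)=(1,2)$, formula \eqref{mixed} reads $\varphi=\tau p_{\kappa_1}$. With
$R:=\sum_{j<k}s_j^2s_k^2$ we have $W\tau=3+2P+R$ and $W\ge1+P+R$. For real
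$\alpha$,
$$
p_{k_t+\alpha k_1}=p_{k_t}+2\alpha b(t)+\alpha^2p_{k_1},\qquad
b(t):=p_{\kappa_2}+\tfrac{t+1}{2}\varphi+tp_{\kappa_1}.
$$
Using \eqref{ratio}, and then $|S|\le P$ and $S^2\le3R$, we find
\begin{align*}
-W\,b(-1.41)&\ge(0.025+0.82P-S+1.615R)\,p_{\kappa_1}\\
&\ge(0.025-0.18|S|+0.5S^2)\,p_{\kappa_1}\ge0.
\end{align*}
Let $t=-1.41-\eta$ with $\eta>0$. Since $0\le\varphi\le3p_{\kappa_1}$, we get
$b(t)\le-\eta p_{\kappa_1}$ and $p_{k_1}\le6p_{\kappa_1}$. So
$L:=k_t+\frac\eta6k_1$ satisfies
$p_{k_t}-p_L\ge\frac{\eta^2}{6}p_{\kappa_1}$. Use this in place of
Lemma~\ref{l2}.
\end{proof}

Second, \eqref{pD} yields the inequality conjectured in \cite[Remark 4]{ChMT}.
Its constant is shown there to be the best possible.

\begin{proposition}\label{conj}
If $N>n\ge1$, then $p_{\kappa_N}\le\frac Nn\,p_{\kappa_n}$.
\end{proposition}

\begin{proof}
It suffices to show that $p_{\kappa_{m+1}}/(m+1)\le p_{\kappa_m}/m$ for $m\ge1$.
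By \eqref{pD}, this means that $D(\Psi)\ge0$ for
$\Psi:=Ww^m/m-w^{m+1}/(m+1)$, where $W$ and $P$ are treated as constants. Now
$$
\Psi'=2s(1+s^2)^{m-1}\bigl((W-1-P)+(P-s^2)\bigr),\qquad W-1-P\ge0.
$$
So, up to a constant, $\Psi$ is a non-negative combination of the convex functions
$s^{2k+2}$ and of the even primitives $\Psi_k$ of
$\psi_k:=s^{2k+1}(P-s^2)$, $k\ge0$. By \eqref{quartic},
$D(\Psi_0)=\frac14(P-S)D(s^2)\ge0$.

Let $k\ge1$, and use \eqref{jensen}. If $s_1=s_2$, then $D=0$. Otherwise, as
$\Psi_k$ is even, we may assume that $s_1<s_3<s_2$ and $s_3\ge0$. The function
$\psi_k$ is non-positive on $[-\sqrt P,0]$. On $[0,\sqrt P]$ it is non-negative,
first strictly increasing and then strictly decreasing. Moreover,
$$
\psi_k(s_2)=s_2^{2k+1}(s_1^2+s_3^2)\ge s_3^{2k+1}(s_1^2+s_2^2)=\psi_k(s_3).
$$
Hence $\psi_k\le\psi_k(s_3)$ on $[s_1,s_3]$ and $\psi_k\ge\psi_k(s_3)$ on
$[s_3,s_2]$. On $[s_1,s_2]$ the graph of $\Psi_k$ therefore lies above its
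tangent at $s_3$, and \eqref{jensen} gives $D(\Psi_k)\ge0$.
\end{proof}

Finally, let $|t|=\lambda\sqrt q$ with $\lambda>1$, and put
$L:=\sqrt\lambda\,K_{t/\lambda}$. The computation of Lemma~\ref{l2} and
Proposition~\ref{conj} give $p_{K_t}-p_L\ge q(\lambda-1)^2p_{\kappa_n}$. We can
then argue as in Sections~\ref{s3} and~\ref{s4}, with Theorem~\ref{thC} in place
of Theorems~\ref{thA} and~\ref{thB}. Thus Theorems~\ref{th1} and~\ref{th2} hold
for $K_t$ whenever $|t|>\sqrt{N/n}$, as predicted in \cite[Remark 1]{ChMT}.

\end{document}
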